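# Frozen boson stars at every coupling in an infinite tower of higher-derivative gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that frozen boson stars exist in quasi-topological gravity and determine their zero-frequency limit. The results hold in every dimension $D\ge4$ for non-negative couplings whose highest order satisfies $2n_{\max}\ge D-1$. Regular boson stars exist for every frequency $0<\omega<\mu$ and every number of nodes, however small the couplings are. The coupling threshold found numerically in five dimensions is therefore not a threshold for existence. For $2n_{\max}=D-1$, which includes five-dimensional Gauss-Bonnet gravity, the curvature diverges as $\omega\to0$. For $2n_{\max}>D-1$ it stays bounded, and every family with a fixed number of nodes freezes. The exterior tends to the extreme black hole, with mass difference $O(\omega^2)$. The critical horizon is an $\mathrm{AdS}_2\times S^{D-2}$ throat of length $L\ln(\mu/\omega)+O(1)$, closed by a smooth cap that contains the matter. The minimum of $1/g_{rr}$ scales as $\omega^{4\Delta/(2\Delta+1)}$, where $L$ is the $\mathrm{AdS}_2$ radius and $\Delta(\Delta-1)=\mu^2L^2$.

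## I. Introduction

Gravitational collapse in General Relativity produces singularities [1], and regular black holes [2] are among the simplest models of what might replace them. Bueno, Cano and Hennigar [3] obtained such black holes without matter, by summing an infinite tower of quasi-topological terms [4]. Non-polynomial actions give four-dimensional counterparts [5].

Boson stars [6] are a second kind of regular compact object, and have no horizon. Numerical studies in five-dimensional Gauss-Bonnet gravity showed that a large coupling unfolds their mass-frequency spiral and lets the frequency approach zero [7,8]. Ma and Wang [9] computed nodeless stars for the truncation orders $n=2,3,4,\infty$. For $n=2$ they found low-frequency solutions only above a coupling $\alpha\mu^2\simeq0.43$, with a singular limit. For $n\ge3$ and $\alpha\mu^2=1$ they found frozen stars: the matter retreats inside a critical radius, and the exterior approaches an extreme black hole. Similar states have been computed for Proca fields, again with a reported threshold [10], for charged Proca fields [11], and in nonlinear electrodynamics [12].

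These results on frozen stars are numerical. Analytically, Bizoń and Wasserman [13] proved the existence of boson stars in four-dimensional Einstein gravity, and fluid stars in quasi-topological gravity were studied in Ref. [14]. The picture of a soliton separating into an interior and an extreme exterior along an infinite throat comes from gravitating monopoles [15] and quasi-black holes [16]. To our knowledge, neither this picture nor existence has been established for the stars of Ref. [9].

In this paper we prove existence at all couplings, frequencies and node numbers. We then show that the extreme exterior is forced as $\omega\to0$, and derive the rates at which it is approached. The existence proof is a finite-dimensional version of the continuation argument of Rabinowitz [17]. The main new ingredient is a set of estimates that do not depend on the frequency.

Sec. II introduces the model and Sec. III the boundary conditions. Sec. IV states and proves the results, and Sec. V contains our conclusions.

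## II. The model setup

We couple a complex scalar of mass $\mu>0$ to quasi-topological gravity,

$$S=\int d^Dx\sqrt{|g|}\left[\frac{1}{16\pi G}\Big(R+\sum_{n=2}^{n_{\max}}\alpha_n\mathcal Z_n\Big)-\partial_a\bar\Phi\,\partial^a\Phi-\mu^2\bar\Phi\Phi\right].\tag{1}$$

Put $d=D-2$ and $\kappa=16\pi G/d$. With $d\Sigma_d^2$ the metric of the unit sphere, the ansatz is

$$ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Sigma_d^2,\qquad \Phi=\phi(r)e^{-i\omega t}.\tag{2}$$

We define

$$h(\psi)=\psi+\sum_{n=2}^{n_{\max}}\alpha_n\psi^n,\qquad \psi=\frac{1-N}{r^2},\qquad m=r^{D-1}h(\psi).\tag{3}$$

The lapse $A$, local frequency $\Omega$, density $\rho$ and radial pressure $p$ are

$$\begin{gathered}A=\sigma\sqrt N,\qquad \Omega=\omega/A,\qquad \rho=K+P+V,\qquad p=K+P-V,\\ K=\Omega^2\phi^2,\qquad P=N\phi'^2,\qquad V=\mu^2\phi^2.\end{gathered}\tag{4}$$

With the $\mathcal Z_n$ normalized as in Refs. [3,9], the action reduces to a multiple of $\int\sigma[m'-\kappa r^d(P+V-K)]\,dr$. For $D=4$ we take this reduced action as the definition of the model (see Ref. [5]). Writing $h_\psi=dh/d\psi$, the equations of motion are

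$$m'=\kappa r^d\rho,\tag{5}$$

$$\frac{\sigma'}{\sigma}=\frac{\kappa r(K+P)}{Nh_\psi},\tag{6}$$

$$(r^d\sigma N\phi')'=r^d\sigma(\mu^2-\Omega^2)\phi.\tag{7}$$

For $D=5$ and $\alpha_n=\alpha^{n-1}$ they are the equations of Ref. [9]. The ADM mass and Noether charge are

$$M=\frac{|S^d|}{\kappa}\,m(\infty),\qquad Q=2|S^d|\int_0^\infty r^d\,\Omega\,\phi^2\frac{dr}{\sqrt N}.\tag{8}$$

Let $\psi_{\max}\in(0,\infty]$ be the radius of convergence of $h$, and $n_{\max}\le\infty$ the highest order present. We assume throughout that

$$\alpha_n\ge0,\qquad h(\psi)\to\infty\ \text{ as }\ \psi\to\psi_{\max},\qquad 2n_{\max}\ge D-1.\tag{9}$$

In vacuum $m$ is constant, and a black hole of horizon radius $\psi^{-1/2}$ has $m=H(\psi)$, where

$$H=h\,\psi^{-(D-1)/2},\qquad H_\psi=-\tfrac12\psi^{-(D+1)/2}W,\qquad W\equiv(D-1)h-2\psi h_\psi.\tag{10}$$

With $\alpha_1=1$ we have $W=\sum_n(D-1-2n)\alpha_n\psi^n$. There are two cases.

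*Marginal theories, $2n_{\max}=D-1$.* Here $W>0$ for $\psi>0$, and $H$ decreases to $m_*\equiv\alpha_{n_{\max}}$. We set $r_c=0$.

*Higher-order theories, $2n_{\max}>D-1$.* Termwise differentiation shows that $\psi^{-(D-1)/2}W$ has negative derivative. By (9) it runs from $+\infty$ to $-\infty$. Hence $W$ has exactly one positive zero $\psi_*$, and this zero is simple. We set

$$r_c=\psi_*^{-1/2},\qquad m_*=H(\psi_*),\qquad L^{-2}=-\frac{\psi W_\psi}{h_\psi}\bigg|_{\psi_*},\qquad \Delta=\frac12+\sqrt{\frac14+\mu^2L^2}\,.\tag{11}$$

In both cases $m_*=\inf H$, and $W/h_\psi$ is bounded above. We write $N_*(r)$ and $M_*$ for the metric function and mass of the vacuum solution with $m=m_*$. In higher-order theories this is the extreme black hole. Since $N_*'=rW/h_\psi$, the function $N_*$ decreases on $(0,r_c)$, and $N_*\simeq(r-r_c)^2/L^2$ near $r_c$.

The equations become regular at $N=0$ when written in terms of the proper distance $\ell$ from the center. A dot denotes $d/d\ell$, and we put

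$$u=\dot r=\sqrt N,\qquad y=\dot A/A.$$

Eqs. (3) and (5)–(7) give

$$\dot u=\frac{r(W-\kappa\rho)}{2h_\psi},\qquad \dot\psi=\frac{u\,[\kappa\rho-(D-1)h]}{rh_\psi},\tag{12}$$

$$uy=\frac{r(W+\kappa p)}{2h_\psi},\tag{13}$$

$$\ddot\phi+\Big(y+d\,\frac ur\Big)\dot\phi+(\Omega^2-\mu^2)\phi=0,\qquad \dot\Omega=-y\Omega.\tag{14}$$

It follows that

$$\dot u-uy=-\frac{\kappa r(K+P)}{h_\psi},\qquad \dot p=-2(K+P)y-2d\,\frac ur P.\tag{15}$$

We now differentiate $2h_\psi uy=r(W+\kappa p)$ and use (12), (13) and (15). A common factor $u$ cancels, leaving

$$2\frac{d}{d\ell}(h_\psi y)+2h_\psi y^2=W+\kappa p-2\kappa dP+\frac{W_\psi}{h_\psi}\,[\kappa\rho-(D-1)h].\tag{16}$$

With $\psi=(1-u^2)/r^2$, Eqs. (12), (14) and (16) form a system for $(r,u,y,\Omega,\phi,\dot\phi)$ that is smooth for $r>0$, including at $u=0$. We call it the *regular system*. Eq. (13) is a constraint on it.

## III. Boundary conditions

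A *$k$-node star* is a smooth solution on $0\le r<\infty$ with $N>0$, $\sigma>0$ and $0<\omega<\mu$, for which $\phi$ has exactly $k$ zeros and

$$N(0)=1,\quad \phi(0)>0,\quad\phi'(0)=0,\qquad N(\infty)=\sigma(\infty)=1,\quad\phi(\infty)=0.\tag{17}$$

We also need *boxed stars*. These are defined on $[0,R]$, with the same conditions at the center, $\phi(R)=0$, $\sigma(R)=1$, and exactly $k$ zeros in $(0,R)$. Their frequency may be any positive number.

The data at the center are $a=\phi(0)$ and $w=\omega/\sigma(0)$. Put $\phi=af$ and $\hat\sigma=\sigma/\sigma(0)$, so that $\Omega=w/(\hat\sigma\sqrt N)$. Eqs. (5) and (7) become

$$h(\psi(r))=\kappa\int_0^1t^d\rho(tr)\,dt,\qquad \frac{f'(r)}r=\frac1{\hat\sigma N}\int_0^1t^d\big[\hat\sigma(\mu^2-\Omega^2)f\big](tr)\,dt.\tag{18}$$

The functions $\psi$ and $f'/r$ enter the right-hand sides only multiplied by $r^2$. Also, $f-1$ and $\ln\hat\sigma$ are integrals of terms of order $r$. Iteration therefore gives a unique local solution, analytic in $r^2$ and in $(a,w)\in\mathbb R^2$. All zeros of $f$ are simple, because $f$ solves a linear second-order equation.

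## IV. Analytical results

Fix a theory satisfying (9), a mass $\mu>0$ and an integer $k\ge0$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants independent of $\omega$.

**Theorem 1.** *For every $\omega\in(0,\mu)$ there is a $k$-node star of frequency $\omega$.*

**Theorem 2.** *In a marginal theory, every sequence of $k$-node stars with $\omega\to0$ has $M\to M_*$. At each $r>0$ one has $\phi\to0$, $\sigma\to1$ and $N\to N_*$. The maximum of the curvature diverges.*

**Theorem 3.** *In a higher-order theory the following statements hold.*

*(a) The density and the Kretschmann scalar of all $k$-node stars are bounded by one constant.*

*(b) Every sequence with $\omega\to0$ has a subsequence that converges smoothly on bounded intervals of $\ell$, with time coordinate $\tau=\omega t$. The limit is a regular solution on $0\le\ell<\infty$ with $\phi\not\equiv0$, which we call a cap. It is asymptotic to $\mathrm{AdS}_2\times S^d$ with radii $L$ and $r_c$.*

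*(c) For each $\delta\in(0,r_c)$, all $k$-node stars of sufficiently small frequency satisfy*

$$M=M_*+O(\omega^2),\qquad Q\asymp1,\tag{19}$$

$$N-N_*=O(\omega^2),\quad 1-\sigma=O(\omega^{2\Delta}),\quad \phi=O(\omega^\Delta)\qquad(r\ge r_c+\delta),\tag{20}$$

$$-g_{tt}\asymp\omega^2\qquad(r\le r_c-\delta),\tag{21}$$

$$\ell(r_c+\delta)=L\ln(\mu/\omega)+O(1),\tag{22}$$

$$\min N\asymp\omega^{4\Delta/(2\Delta+1)}.\tag{23}$$

*The minimum is attained at $r=r_c+O(\omega^{2\Delta/(2\Delta+1)})$.*

### A. Uniform estimates

Lemmas 1–4 apply both to stars, for which we put $R=\infty$, and to boxed stars with $R$ above a fixed large value. The positive constants $c,C$ may depend on the theory, $\mu$, $k$ and $\delta$. They do not depend on $\omega$, $R$ or the solution unless we say so.

Since $m$ and $\sigma$ increase, we have $A\le u\le1$ and $0<\psi<r^{-2}$. In particular $W>0$ for $r>r_c$.

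In a higher-order theory $m(r_c)<m_*$. Hence $N>N_*$ on $(0,r_c]$, and

$$N\ge N_*(r_c/2)>0\quad\text{on }[0,r_c/2].\tag{24}$$

In both cases, for $r\ge\delta>0$ the function $\psi$ stays in a fixed compact subset of $[0,\psi_{\max})$.

**Lemma 1.** *For $r>r_c$ one has $p\ge0$, $y>0$ and $\dot p\le0$. If $y\ge0$ and $\Omega^2\le\mu^2-\gamma^2$ from some point outward, with $\gamma>0$, then $q\equiv-\dot\phi/\phi\ge\gamma$ there.*

*Proof.* Eqs. (6), (13) and (15) give

$$(\sigma p)'=-\sigma\left[\frac{rW(K+P)}{Nh_\psi}+\frac{2dP}{r}\right].\tag{25}$$

The right side is non-positive for $r>r_c$. At the outer end $\phi\to0$, so $\liminf p\ge0$ there. Thus $p\ge0$ for $r>r_c$. Then (13) gives $y>0$, and (15) gives $\dot p\le0$.

Under the second hypothesis, (14) shows that $r^dA\phi\dot\phi$ is strictly increasing. If it were non-negative anywhere before the outer end, $|\phi|$ would increase afterwards, contradicting the boundary condition. So $\phi\dot\phi<0$. Moreover $\dot p\le0$ by (15), so $p\ge0$, which gives $|\dot\phi|\ge\gamma|\phi|$. ∎

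We will use Sturm comparison in the following form. Suppose $(g\phi_x)_x+gU\phi=0$ on an interval of length $\lambda$, where $g>0$ and $\max g/\min g\le B$. If $\phi$ has at most $k+1$ zeros there, then

$$\min U\le B\pi^2(k+2)^2/\lambda^2.$$

**Lemma 2.** *For $r\ge\delta>0$ one has $|y|\le C/r$ and $\Omega+\rho\le C$.*

*Proof.* On $r\ge\delta/4$ we have $1\le h_\psi\le C$ and $|W|+h\le Cr^{-2}$. Eqs. (12) and (16) give

$$\frac{d}{d\ell}\frac ur\le\frac C{r^2}-c\rho,\qquad \frac{d}{d\ell}(h_\psi y)+h_\psi y^2\le C\Big(\frac1{r^2}+\rho\Big).\tag{26}$$

For a large enough constant $C_1$, the density drops out of the inequality for $z=h_\psi y+C_1u/r$:

$$\dot z\le-cz^2+Cr^{-2}.$$

Take a point of radius $r\ge\delta/2$, and let $I$ be the interval of proper length $r/2$ ending at it. Since $u\le1$, the radius on $I$ is at least $r/2$. Comparison with the Riccati equation gives $z\le C/r$ at the end of $I$.

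If $r\le r_c$, we apply the same comparison on the interval of length $r/2$ starting at the point. It gives $z\ge-C/r$, since a lower value would drive $z$ to $-\infty$ within that interval. If $r>r_c$, we already know that $y>0$. Thus $|y|\le C/r$ for $r\ge\delta/2$.

Now let $r\ge\delta$. Both $\Omega$ and $g=r^dA$ vary by bounded factors on $I$. Sturm comparison for (14), and integration of the first inequality in (26), give

$$\min_I\Omega^2\le\mu^2+\frac C{r^2},\qquad \int_I\rho\,d\ell\le\frac Cr.\tag{27}$$

So $\Omega$ is bounded, and (14) has bounded coefficients on $I$. Therefore $\rho$, which is comparable to $\phi^2+\dot\phi^2$, changes by a bounded factor over a proper length $\min(1,\delta/2)$. The integral bound then gives $\rho\le C$. ∎

For a star, the quantity $q$ of Lemma 1 obeys

$$\dot q=q^2-\Big(y+d\,\frac ur\Big)q+\Omega^2-\mu^2.\tag{28}$$

Wherever the second part of Lemma 1 applies and $r\ge\delta$, we also have $q\le C$, since a larger value would blow up at finite $\ell$. In such a region

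$$\rho\asymp K+P\asymp\phi^2,$$

with constants depending on $\gamma$. The density then decays exponentially, so $M$ and $Q$ are finite.

**Lemma 3.** *There is a fixed $R_1$ such that $1-N\le Cr^{-1/2}$, $1-\sigma\le Cr^{-1/2}$ and $A\ge1/2$ for $r\ge R_1$.*

*Proof.* At large $r$ the function $\Omega$ decreases, so (27) gives $\Omega^2-\mu^2\le Cr^{-2}$ pointwise. Let $\chi$ be a cutoff supported in $I$, equal to one on its middle third, with $|\dot\chi|\le C/r$. Multiplying (14) by $g\chi^2\phi$ and integrating gives

$$\int g\chi^2P\,d\ell\le\int g\big[2\chi^2(\Omega^2-\mu^2)+4\dot\chi^2\big]\phi^2\,d\ell\le\frac C{r^2}\int_Ig\phi^2\,d\ell.$$

By (27), the mean of $p=P+(\Omega^2-\mu^2)\phi^2$ over the middle third is at most $Cr^{-4}$. Since $p$ decreases, $p(r)\le Cr^{-4}$.

Next, $p\ge0$ implies $K+P\ge\rho/2$. At large $r$, where $\psi$ is small, we also have $W/h_\psi\ge cm/r^{D-1}$. Integrating (25), with $\bar r=\min(2r,R)$, we obtain

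$$\frac C{r^4}\ge p(r)\ge c\int_r^{\bar r}\frac{m\,m'}{s^{2d}}\,ds\ge\frac{c}{r^{2d}}\big[m(\bar r)^2-m(r)^2\big].$$

Summing over dyadic shells from a fixed radius gives $m^2\le Cr^{2d-3}$. Hence $1-N\le mr^{1-d}\le Cr^{-1/2}$.

Where $N\ge1/2$, Eq. (6) gives $\sigma'/\sigma\le2m'r^{1-d}$. Integration by parts yields $-\ln\sigma\le Cr^{-1/2}$. Enlarging $R_1$ ensures $A\ge1/2$. ∎

**Lemma 4.** *Suppose $N\ge c_0>0$ on $[0,\delta]$. Then $\Omega\asymp w$ there, and $a$, $w$, $\rho$, $h(\psi)$ and $|y|$ are bounded there. The constants may depend on $c_0$.*

*Proof.* Eqs. (6) and (12) give

$$(\ln\sigma N)'=\frac{r(W-\kappa V)}{Nh_\psi}\le Cr.$$

Thus $1\le\hat\sigma\le C$ and $\Omega\asymp w$. Lemma 2 at $r=\delta$ then bounds $w$.

Eq. (18) and Gronwall's inequality give $|f|\le C$ and $|f'|\le Cr$. So $f\ge1/2$ on a fixed interval $[0,\epsilon]$, and (5) gives $ca^2\le m(\delta)\le C$. This bounds $a$ and hence $\rho$. Eq. (18) now bounds $h(\psi)$, and (13) bounds $y$. ∎

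**Lemma 5.** *In a marginal theory, stars satisfy $u\ge c$ on $r\ge\delta$. In a higher-order theory, for every $\epsilon>0$ there is $\eta>0$ such that $u<\eta$ at a point of a star implies $|r-r_c|+\rho<\epsilon$ at that point.*

*Proof.* Take stars and points on them at which $u\to0$, with $r\ge\delta$ in the marginal case. By (24) and Lemma 3, their radii lie in a compact subset of $(0,\infty)$. Shift each point to $\ell=0$. By Lemma 2, a subsequence converges to a solution of the regular system with $u(0)=0$ and $u\ge0$.

The first equation in (15) forces $u=0$ and $K+P=0$ for $\ell\ge0$. So $\dot\phi=0$ and $\Omega\phi=0$, and (14) gives $\phi=0$. Eq. (12) now gives $W(r^{-2})=0$. This is impossible in a marginal theory, and means $r=r_c$ in a higher-order theory. ∎

Finally, (14) shows that $\Omega\ge\mu$ at a maximum of $|\phi|$. Every star therefore satisfies

$$\min A\le\omega/\mu.\tag{29}$$

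### B. Existence at every frequency

We first show that $N$ is bounded below when $\omega\ge\omega_0>0$.

In a higher-order theory, (24) and Lemmas 2 and 4 give $\Omega\le C$ everywhere. Hence $u\ge A\ge c\omega$.

In a marginal theory, $A$ increases everywhere. Choose $b>0$ with $W/h_\psi\le2b^2$. Then $\ddot r\le b^2r$, so $u/r\le b+1/\ell$. For $\ell\le1$, the radius therefore varies by a bounded factor on $[\ell/2,\ell]$. In the coordinate $x$ with $dx=d\ell/A$, Eq. (14) reads

$$(r^d\phi_x)_x+r^d(\omega^2-\mu^2A^2)\phi=0.$$

The interval has $x$-length at least $\ell/(2A(\ell))$, so Sturm comparison gives $\Omega(\ell)\le C/\ell$. Since $A$ increases,

$$u\ge c\,\omega\min(\ell,1).$$

Also, $e^{-b\ell}(u+br)$ is non-increasing. For $\ell\le1$ this gives

$$u(\ell)\ge e^{-b}u|_{\ell=1}-b\ell\ge c\omega-b\ell.$$

Together the two bounds imply $u\ge c\min(\omega,\omega^2)$.

In both cases, Lemmas 2 and 4 now give

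$$N\ge c,\qquad a+w+\rho+h(\psi)\le C\qquad(\omega\ge\omega_0),\tag{30}$$

with constants depending on $\omega_0$ but not on $R$.

*Stars in a box.* Let $\mathcal U\subset\mathbb R\times(0,\infty)$ be the open set of data $(a,w)$ for which $f$ reaches its $(k+1)$-th zero while the solution is regular and $N>0$. The position $R_k(a,w)$ of that zero is a smooth function on $\mathcal U$.

At $a=0$ spacetime is flat, and

$$R_k(0,w)=\frac{j}{\sqrt{w^2-\mu^2}},\qquad w>\mu,$$

where $j$ is the $(k+1)$-th positive zero of the Bessel function $J_{(d-1)/2}$. For $w\le\mu$ there is no zero.

By Sard's theorem, $R_k$ has arbitrarily large regular values $R$. For such a value, $Z=R_k^{-1}(R)$ is a one-dimensional manifold. Up to the sign of $\phi$, its points with $a\ne0$ are boxed stars of frequency $\omega=w/\hat\sigma(R)$.

The set $Z$ meets the axis $a=0$ at exactly one point, where $\omega=w>\mu$. It crosses the axis transversally there, because $\partial_wR_k\ne0$. The component $\Gamma$ through this point cannot be a closed curve, since it would have to cross the axis again. So $\Gamma$ is not compact.

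On the other hand, $Z\cap\{\omega\ge\omega_0\}$ is compact for each $\omega_0>0$. Indeed, by (30) and $w\ge\omega$, any sequence in it has a subsequence whose data converge to a point with $w>0$. The same bounds keep the limiting solution regular on $[0,R]$. Since the zeros of $f$ are simple, the limit again has $R_k=R$.

It follows that $\inf_\Gamma\omega=0$. By continuity, $\Gamma$ contains a boxed star of every frequency in $(0,\mu)$.

*Removing the box.* Fix $\omega\in(0,\mu)$ and let $R\to\infty$ through regular values. By (30), a subsequence of the boxed stars converges smoothly on compact sets to a solution with $N\ge c$. Lemma 3 gives $N,\sigma\to1$ at infinity.

Put $\gamma^2=(\mu^2-\omega^2)/2$. Lemma 3 also provides a radius $R_2$, independent of $R$, beyond which $\Omega^2\le\mu^2-\gamma^2$. By Lemma 1, all $k$ nodes lie inside $R_2$, and the limit satisfies $f\dot f\le-\gamma f^2$ outside it. So $\phi$ decays exponentially. Simple zeros cannot merge or appear in the limit, so there are exactly $k$ nodes.

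Finally, suppose the limit had $a=0$. It would be flat with $w=\omega<\mu$, and $f$ would be positive and increasing. This contradicts $f\dot f\le-\gamma f^2$. Hence $a>0$, and Theorem 1 is proved. ∎

### C. $2n_{\max}=D-1$: Gauss-Bonnet and other marginal theories

Let $\omega\to0$. By Lemma 5, the region $\delta\le r\le R_1$ has bounded proper length. Lemmas 2 and 3 then give $A\ge c$ on $r\ge\delta$, so eventually $\Omega\le\mu/2$ there.

By Lemma 1 and (14), the flux $F=r^dA|\dot\phi|$ decreases outward in this region. For fixed $r_2>\delta$, Eq. (5) and $A\le1$ give

$$\kappa F(r_2)^2\int_\delta^{r_2}\frac{dr}{r^d}\le m(r_2)<H(r_2^{-2}).$$

We let $\omega\to0$ first and then $\delta\to0$. The integral diverges, so $F(r_2)\to0$.

Since $\mu/2\le q\le C$, both $\phi$ and $\rho$ tend to zero on $r\ge r_2$, with uniform exponential decay. Eqs. (5) and (6) give $m(\infty)-m(r_2)\to0$ and $\sigma(r_2)\to1$. Hence $\limsup m(\infty)\le H(r_2^{-2})$, and letting $r_2\to0$ gives $\limsup m(\infty)\le m_*$.

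Suppose that $m(\infty)$ stayed below $m_*$ by a fixed amount along a subsequence. The identity

$$m=(1-N)^{(D-1)/2}H(\psi)\tag{31}$$

and $H\ge m_*$ would give $N\ge c_0>0$ everywhere. Lemma 4 would then give $\Omega\le C\,\Omega|_{r=1}\le C\omega$ everywhere, contradicting (29).

Therefore $m(r)\to m_*$ for every $r>0$, and $N\to N_*$. The sectional curvature $\psi$ tends to $h^{-1}(m_*/r^{D-1})$, which is unbounded as $r\to0$. This proves Theorem 2. ∎

For five-dimensional Gauss-Bonnet gravity, $M_*=3\pi\alpha/(8G)$. In units with $4\pi G=1$ this is the value $3\pi^2\alpha/2$ observed in Ref. [9]. Theorems 1 and 2 show that solutions approaching it exist for every $\alpha>0$.

### D. $2n_{\max}>D-1$: Higher order corrections

*Bounded curvature.* By (24) and Lemmas 2 and 4, the quantities $a$, $w$, $\Omega$, $\rho$, $h(\psi)$ and $|y|$ are bounded on all stars. Up to signs, the orthonormal components of the Riemann tensor are

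$$\psi,\qquad \dot u/r,\qquad uy/r,\qquad \dot y+y^2.$$

The first three are bounded by (12) and (13). The last is bounded by (16), because $y\dot\psi$ is a bounded multiple of $uy/r$. This proves part (a).

*The cap.* Let $\omega\to0$, and pass to a subsequence on which $(a,w)$ converges. Sec. III gives convergence near the center. The regular system extends it to every bounded interval of $\ell$.

By (29), $A(R_1)\ge1/2$ and $|y|\le C$, we have $\ell(R_1)\to\infty$. The limit therefore has $r\le R_1$ for all $\ell$. Its function $u$ is non-negative and integrable, with bounded derivative, so $u\to0$. Lemma 5 then gives $r\to r_c$ and $\rho\to0$, and hence $m\to m_*$.

The limit has $a>0$, since otherwise it would be flat and $r$ would be unbounded. It has $w>0$, since otherwise $\Omega\equiv0$ and (14) would give $\phi\ge a$. It also has $u>0$ at finite $\ell$. Otherwise the proof of Lemma 5 would give $\phi=\dot\phi=0$ at a point, and so $\phi\equiv0$.

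Where $u$, $\rho$ and $|r-r_c|$ are small, (13) gives $\psi-\psi_*=O(u+\rho)$. Using $(D-1)h=2\psi h_\psi$ at $\psi_*$, Eq. (16) becomes

$$\dot y=L^{-2}-y^2+O(u+\rho).\tag{32}$$

On the cap $y$ is bounded and the error tends to zero, so $y\to\pm1/L$. The negative sign would make $\Omega$ unbounded, by (14). Hence $y\to1/L$. The limiting metric

$$ds^2=-\Omega^{-2}d\tau^2+d\ell^2+r^2d\Sigma_d^2$$

is therefore asymptotic to $\mathrm{AdS}_2\times S^d$. This proves part (b).

*The throat.* It suffices to prove part (c) along each convergent subsequence, because a failure of a uniform bound would persist along one of them. It also suffices to take $\delta$ small, since by Lemma 5 changing $\delta$ changes $\ell(r_c+\delta)$ by a bounded amount.

Choose $\ell_0$ so large that the cap satisfies, at $\ell_0$,

$$r>r_c-\delta,\qquad m>m_*-\delta,\qquad y>\frac1{2L},\qquad \Omega<\frac\mu2.$$

The same inequalities hold far along the sequence. Let $\ell_1=\ell(r_c+\delta)$ and $T=[\ell_0,\ell_1]$.

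On $T$ we have $|r-r_c|\le\delta$ and $m\ge m_*-\delta$. Eq. (3) then gives $N\le C\delta$ with $C$ independent of $\delta$, and Lemma 5 makes $\rho$ small. So (32) holds on $T$ with a small error, and it keeps $y\ge1/(2L)$.

Beyond $T$, Lemma 1 gives $y>0$. Thus $\Omega<\mu/2$ and $\mu/2\le q\le C$ for all $\ell\ge\ell_0$. Both $\rho$ and $\Omega$ decay exponentially on $T$, and $\int_Tu\,d\ell\le2\delta$. Consequently

$$\int_T(u+\rho+\Omega^2)\,d\ell\le C.$$

Put $\xi=y-1/L$ and $v=q-\Delta/L$. Since $\Delta(\Delta-1)=\mu^2L^2$, Eqs. (32) and (28) become

$$\dot\xi=-\Big(y+\frac1L\Big)\xi+O(u+\rho),\qquad \dot v=\Big(q+\frac{\Delta-1}L\Big)v+O(|\xi|+u+\Omega^2).$$

Both brackets are bounded below by positive constants. Integrating the first equation forward and the second backward gives $\int_T(|\xi|+|v|)\,d\ell\le C$. At $\ell_0$, both $\Omega$ and $\phi$ have non-zero limits. Therefore

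$$A\asymp\omega e^{\ell/L},\qquad \rho\asymp K+P\asymp\phi^2\asymp e^{-2\Delta\ell/L}\qquad\text{on }T.\tag{33}$$

For $r\ge r_c+\delta$, Lemma 5 gives $u\ge c$, and Lemmas 2 and 3 then give $A\asymp1$. Evaluating (33) at $\ell_1$ proves (22). It also gives

$$\rho\le C\omega^{2\Delta}e^{-\mu(\ell-\ell_1)}\qquad(\ell\ge\ell_1).\tag{34}$$

With (6), this proves the bounds on $\sigma$ and $\phi$ in (20). Eq. (21) follows from the convergence of $\Omega$ on $[0,\ell_0]$. By dominated convergence, $Q$ tends to the finite positive charge of the cap.

*The minimum of $N$.* Since $u/A=1/\sigma\to1$ at infinity, the first equation in (15) integrates to

$$u=A\left[1+\int_\ell^\infty\frac{\kappa r(K+P)}{h_\psi A}\,d\ell'\right].$$

Inserting (33) and (34) gives

$$u\asymp\omega e^{\ell/L}+e^{-2\Delta\ell/L}\qquad\text{on }T.\tag{35}$$

Outside $T$, $u$ is bounded below. The two terms in (35) balance at $e^{(2\Delta+1)\ell/L}\asymp1/\omega$, which lies inside $T$. Thus $\min u\asymp\omega^{2\Delta/(2\Delta+1)}$, which is (23).

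On $T$ we have $\rho\le Cu$ and $r^{-2}=\psi+u^2/r^2=\psi_*+O(u+\rho)$. So $|r-r_c|\le Cu$, which locates the minimum.

*The mass.* We compare the throat with a vacuum solution having the same $u$ and $y$. Set $p=0$ in (13) and put $r=\sqrt{(1-u^2)/\psi}$. Because $W_\psi(\psi_*)\ne0$, for small $u$ and bounded $y$ this equation has a smooth solution $\psi=\Psi(u,y)$ with $\Psi(0,y)=\psi_*$.

The vacuum equations then define a smooth planar flow,

$$\dot u=uy,\qquad \dot y=Y(u,y),$$

where $Y$ is read from (16). By (31), this flow conserves

$$\mathcal M(u,y)=(1-u^2)^{(D-1)/2}H(\Psi(u,y)).$$

Since $H_\psi(\psi_*)=0$, we can write $m_*-\mathcal M=u^2E(u,y)$ with $E$ smooth. Conservation of $\mathcal M$ is the identity

$$uy\,\partial_uE+Y\partial_yE=-2yE.$$

For the star, (13) gives $\psi=\Psi(u,y)+O(\rho)$ on $T$. Hence $m=\mathcal M+O(\rho)$, and $(\dot u,\dot y)$ differs from the vacuum flow by $O(\rho)$. It follows that $\dot E=-2yE+O(\rho)$, so

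$$\frac{d}{d\ell}(A^2E)=O(A^2\rho)=O\big(\omega^2e^{-2(\Delta-1)\ell/L}\big).\tag{36}$$

The right side is integrable because $\Delta>1$. At $\ell_0$ we have $A^2E=O(\omega^2)$, so the same holds at $\ell_1$, where $A\asymp1$. Together with (34), this gives

$$m=m_*+O(\omega^2)\qquad(r\ge r_c+\delta).$$

This proves (19). Since $h_\psi\ge1$, we also have $|N-N_*|\le|m-m_*|/r^{D-3}$, which completes (20). Theorem 3 is proved. ∎

Letting $\omega\to0$ in (35) gives $r_c-r\asymp e^{-2\Delta\ell/L}$ on the cap. Hence $|\phi|\asymp(r_c-r)^{1/2}$ near its end. In the coordinate $r$, a frozen star thus has a square-root edge for every $\mu$, although its curvature is bounded.

For the models of Ref. [9], with $D=5$ and $\alpha_n=\alpha^{n-1}$, Eq. (11) gives the values below. Here $t$ is the positive root of $t^2+2t^3=1$, and $M_*=3\pi m_*/(8G)$.

| $n_{\max}$ | $r_c^2/\alpha$ | $m_*/\alpha$ | $L^2/\alpha$ | Exponent in (23) at $\alpha\mu^2=1$ |
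|---|---|---|---|---|
| $3$ | $1$ | $3$ | $3/2$ | $2(5-\sqrt7)/3\simeq1.57$ |
| $4$ | $1/t\simeq1.52$ | $\simeq3.61$ | $\simeq1.41$ | $\simeq1.56$ |
| $\infty$ | $2$ | $4$ | $1$ | $6-2\sqrt5\simeq1.53$ |

## V. Conclusion

In every theory satisfying (9), boson stars exist at all frequencies $0<\omega<\mu$ and with any number of nodes. No lower bound on the couplings is needed. The value $\alpha\mu^2\simeq0.43$ found in Ref. [9] may mark where the low-frequency solutions join the branch followed numerically. We have not proved that interpretation, but Theorem 1 shows that such solutions also exist below this value.

The zero-frequency limit is decided by the highest curvature order. For $2n_{\max}=D-1$ the star shrinks to a singular point of mass $M_*$. For $2n_{\max}>D-1$ it separates into a smooth cap and the exterior of the extreme black hole, joined by a throat of growing length. The critical radius and limiting mass depend only on the gravitational theory. The scalar mass enters the exponents through $\Delta$, and the node number does not enter them at all. Eqs. (19)–(23) can be tested with existing numerical methods.

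We have not proved uniqueness of the stars or of the cap, and the sign of $M-M_*$ is not determined by our argument. Dynamical stability, negative couplings and theories with $2n_{\max}<D-1$ also lie outside these results.
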